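\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\backslash}

\title{Homology of congruence hyperbolic manifolds:\\
a short proof of a theorem of Bergeron and Clozel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Two conjectures}

Let $G$ be a connected, almost simple $\Q$-group. Assume that $G(\R)$ is an
almost direct product of a compact group and a group $G^{\rm nc}$ equal to
$SO(m,1)$ or $SU(p,1)$. Its symmetric space $X$ is a real or complex hyperbolic
space of real dimension $m$, with $m=2p$ in the complex case. A \emph{congruence
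hyperbolic manifold} is a quotient $M=\Gamma\ba X$, where
$\Gamma=G(\Q)\cap K_f$ is torsion free and $K_f\subset G(\mathbb{A}_f)$ is a
compact open subgroup. It need not be compact.

Let $Y\subset X$ be a totally geodesic subspace, complex if $X$ is, and let
$\Gamma_Y$ be its stabilizer in $\Gamma$. When $F=\Gamma_Y\ba Y$ is compact we
call the immersion $F\to M$ a \emph{compact geodesic submanifold}. Homology has
rational coefficients; for questions of injectivity we may equally use real ones.

The book \cite{BC} of Bergeron and Clozel, which we cite in the numbering of its
2004 arXiv version, relates a spectral conjecture to a topological one.

\medskip\noindent
{\bf Conjecture A$^-$.} \emph{For each $i\le m/2-1$ there is an $\varepsilon>0$
such that, for all congruence subgroups $\Gamma$ of $G$, the spectrum of the
Hodge Laplacian on $L^2$ forms of degree $i$ on $\Gamma\ba X$ does not meet
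$(0,\varepsilon)$.}

\medskip\noindent
{\bf Conjecture B.} \emph{Every compact geodesic submanifold $F$ of a congruence
hyperbolic manifold $M$ lifts to an embedding in a finite congruence cover
$\widehat M$ such that $H_k(F)\to H_k(\widehat M)$ is injective for all
$k\ge m/2$.}

\medskip
Write A$^-_{d=0}(i)$ for the existence of such a uniform gap on \emph{closed}
forms of a given degree $i$, and B$(k)$ for Conjecture B in a given degree $k$.

\subsection*{Description of the results}

We give a short proof of the statement that \cite{BC} designates as its main
result, its Th\'eor\`eme 4.

\begin{theorem}[Bergeron--Clozel]\label{main}
Let $0\le i\le m/2$. If $G$ satisfies {\rm A}$^-_{d=0}(i)$, then every
congruence manifold $\Gamma\ba X$ satisfies {\rm B}$(m-i)$. Moreover,
Conjecture {\rm A}$^-$ implies Conjecture {\rm B}.
\end{theorem}

The complex case occupies Chapters 12 to 15 of \cite{BC}. There one constructs
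dual forms following Bott--Chern and Tong--Wang, sums them into Poincar\'e
series, and uses heat kernels to follow their harmonic projections up a tower of
covers. The limit is nonzero by a computation of the $L^2$ cohomology of
$\Gamma_Y\ba X$, which rests on a theorem of Ohsawa and Takegoshi. For the real
case the book refers to the similar argument of \cite{B02}; see also \cite{B10}.
The $L^2$ method was later extended to higher rank \cite{B06,Co}, and Arthur's
classification has been used to supply the spectral hypothesis \cite{BC13,BC17}.
For standard arithmetic real hyperbolic manifolds, virtual retractions give
injectivity in every degree \cite{BHW}, but in covers which need not be
congruence.

The proof below involves no series, no limit and no $L^2$ cohomology.
Section 1 recalls, with proof, how to embed $F$ together with a wide tube.
Section 2 settles the complex case by the self-intersection formula and the hard
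Lefschetz theorem; \emph{the spectral hypothesis is not needed there}. In
Section 3 we show that, in the real case, a failure of injectivity gives an
explicit test form whose Rayleigh quotient is $O(e^{-R})$, where $R$ is the
radius of the tube. Theorem \ref{main} follows in Section 4.

Bergeron and Clozel prove their theorem in a more general form, for the groups
$SU(p,q)$. Section 5, which is not needed for Theorem \ref{main}, removes the
spectral hypothesis from that form too. Let $\mathcal D_{p,q}$ be the space of
negative $q$-planes in $\C^{p,q}$. For a positive subspace $V$ of dimension $r$,
with $1\le r<p$, let $\mathcal D_V\cong\mathcal D_{p-r,q}$ be the set of those
contained in $V^\perp$.

\begin{theorem}\label{upq}
Let $M=\Gamma\ba\mathcal D_{p,q}$, with $\Gamma$ a torsion-free lattice in
$SU(p,q)$. Let $Y=\mathcal D_V$, suppose that $F=\Gamma_Y\ba Y$ is compact, and
let $k\ge 2pq-p-qr+r$.
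\begin{enumerate}
\item The manifold $F$ lifts to an embedding in some finite cover $\widehat M$,
and for every such cover $H_k(F)\to H_k(\widehat M)$ is injective.
\item For every $N$ there is a finite cover $M'$ of $\widehat M$ in which the
preimage of $F$ has components $F_1,\dots,F_N$ such that
$\bigoplus_a H_k(F_a)\to H_k(M')$ is injective. In particular, the preimages in
$F_1,\dots,F_N$ of a nonzero class of $H_k(F)$ are linearly independent in
$H_k(M')$.
\end{enumerate}
If $M$ is a congruence manifold, these covers may be chosen congruence.
\end{theorem}

This contains Th\'eor\`eme 15.1.1 of \cite{BC} without its hypothesis (H). The
deductions of Th\'eor\`emes 5 and 8 from that statement therefore no longer
require the spectral estimates of the first part of the book. We neither use nor
reprove those estimates.

The ingredients are all classical. The separability argument of Section 1 comes
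from \cite{MS,Lo,B00}. Venkataramana \cite{Ve} used the hard Lefschetz theorem
for the companion problem of virtual restriction, and the injectivity of
multiplication by a top Chern class goes back to Bloch and Gieseker \cite{BG}.
The test form of Section 3 is, up to the Hodge star, a compactly supported
version of the dual forms of Kudla and Millson \cite{KM}. On a surface it gives
the familiar small eigenvalue of a separating geodesic with a wide collar. The
Lie algebra action of Section 5 is Howe's \cite{Ho}. What is new here, to my
knowledge, is that these tools suffice.

\section{Tubes in congruence covers}

In this section $(X,Y,\Gamma)$ is as in either theorem. We say that a compact
totally geodesic submanifold \emph{has a tube of radius $R$} if its normal
exponential map is an embedding on the vectors of length less than $R$.

\begin{lem}\label{sep}
For every finite set $\Sigma\subset\Gamma-\Gamma_Y$ there is a normal subgroup
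$\Gamma'\subset\Gamma$ of finite index such that $\Gamma'\Gamma_Y$ does not meet
$\Sigma$. If $\Gamma$ is congruence, then $\Gamma'$ and $\Gamma'\Gamma_Y$ may be
chosen congruence.
\end{lem}

\begin{proof}
An element $g$ preserves $Y$ exactly when ${\rm Ad}(g)$ commutes, on the Lie
algebra of Killing fields of $X$, with the reflection in $Y$. The stabilizer of
$Y$ is thus defined by polynomial equations.

Write $\Gamma$ as a group of matrices over a finitely generated ring
$A\subset\R$. In the congruence case use a faithful $\Q$-representation of $G$
and $A=\mathbb Z$. For each $s\in\Sigma$, some polynomial $P_s$ in the matrix
entries vanishes on $\Gamma_Y$ and not at $s$. Vanishing on $\Gamma_Y$ is a
system of linear equations over $A$ in the coefficients of $P_s$, so we may take
these coefficients in $A$. The maximal ideals of $A$ have finite index and zero
intersection. Choose one, $\mathfrak m$, that does not contain $\prod_s P_s(s)$,
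and let $\Gamma'$ be the kernel of reduction modulo $\mathfrak m$. Then $P_s$
vanishes modulo $\mathfrak m$ on $\Gamma'\Gamma_Y$, and not at $s$.

In the congruence case $\Gamma'=G(\Q)\cap K'$, with $K'\subset K_f$ open and
normalized by $\Gamma$, and $\Gamma'\Gamma_Y=G(\Q)\cap K'\Gamma_Y$.
\end{proof}

\begin{cor}\label{tube}
For every $R>0$, the manifold $F$ lifts to an embedding with a tube of radius
$R$ in a finite cover $\widehat M$ of $M$, which is congruence if $M$ is.
\end{cor}

\begin{proof}
Choose a compact set $C\subset Y$ with $\Gamma_YC=Y$. Apply the lemma to the
finite set $\Sigma$ of those $\gamma\in\Gamma-\Gamma_Y$ with
${\rm dist}(C,\gamma C)<2R$, and put $\widehat\Gamma=\Gamma'\Gamma_Y$. For
$\gamma\in\widehat\Gamma-\Gamma_Y$ the double coset $\Gamma_Y\gamma\Gamma_Y$
misses $\Sigma$, so ${\rm dist}(Y,\gamma Y)\ge2R$. Take
$\widehat M=\widehat\Gamma\ba X$.
\end{proof}

The next lemma serves only to make the Hodge star available.

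\begin{lem}\label{or}
A congruence real hyperbolic manifold has an orientable congruence cover.
\end{lem}

\begin{proof}
For $m$ odd, $SO(m,1)=\{\pm1\}\times SO_0(m,1)$ preserves the orientation of
$X$. For $m$ even, the adjoint group of $G$ is ${\rm Res}_{E/\Q}SO(Q)$, where
$Q$ is a quadratic form in $m+1$ variables over a number field $E$. Elements of
trivial spinor norm preserve the orientation. As $\Gamma$ is finitely generated,
its spinor norms form a finite subgroup of $E^\times/E^{\times2}$. Each
nontrivial element of this subgroup remains a nonsquare at some finite place.
Requiring the local spinor norm to be trivial at these finitely many places
defines an open subgroup of $K_f$, which gives the cover.
\end{proof}

\section{Complex hyperbolic manifolds}

Let $F$ be a compact oriented submanifold embedded in an oriented manifold $M$.
Let $\nu$ be its normal bundle, $\pi$ the projection of a tubular neighbourhood
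onto $F$, and $\tau$ the Thom class. If $c\in H_k(F)$ is Poincar\'e dual to
$a\in H^{\dim F-k}(F)$, then its image in $H_k(M)$ is dual to
$\pi^*a\cup\tau\in H_c^*(M)$. The restriction of $\tau$ to $F$ is the Euler
class $e(\nu)$ \cite[\S\S6, 12]{BT}. Hence
\begin{equation}\label{self}
c\mapsto0\ \text{ in }H_k(M)\quad\Longrightarrow\quad
a\cup e(\nu)=0\ \text{ in }H^*(F).
\end{equation}

\begin{prop}\label{complex}
Let $M$ be a complex hyperbolic manifold of complex dimension $p$, and let $F$
be an embedded compact, complex, totally geodesic submanifold. Then
$H_k(F)\to H_k(M)$ is injective for $k\ge p$.
\end{prop}

\begin{proof}
Let $n=p-r$ be the complex dimension of $F$. We may assume $r\ge1$ and
$k\le2n$. View $X$ as the space of negative lines in $\C^{p,1}$, and $Y$ as the
set of those orthogonal to a positive $r$-plane $V$. If $\mathcal S$ is the
tautological line bundle, then $TX={\rm Hom}(\mathcal S,\mathcal S^\perp)$, and
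the normal bundle of $Y$ is $\mathcal S^*\otimes V$, with $V$ flat. In the ball
model the metric of $\mathcal S$ is $1-|z|^2$, so its curvature is a nonzero
multiple of the K\"ahler form $\omega$. By Chern--Weil theory
$e(\nu)=c_r(\nu)$ is a nonzero multiple of $[\omega]^r$.

The hard Lefschetz theorem \cite[\S0.7]{GH} says that
$[\omega]^{n-j}:H^j(F)\to H^{2n-j}(F)$ is bijective for $j\le n$. So
multiplication by $e(\nu)$ is injective on $H^j(F)$ when $j+r\le n$. For
$j=2n-k$ this condition reads $k\ge p$, and (\ref{self}) concludes the proof.
\end{proof}

\section{Real hyperbolic manifolds}

Recall that on a complete Riemannian manifold the Laplacian
$\Delta=d\delta+\delta d$ is essentially self-adjoint, and that $L^2$ harmonic
forms are smooth, closed and coclosed.

\begin{prop}\label{real}
There is a constant $C_m$ with the following property. Let $M$ be a complete
real hyperbolic manifold of dimension $m$, let $F\subset M$ be a compact totally
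geodesic submanifold with a tube of radius $R\ge2$, and let $k\ge m/2$. If
$H_k(F)\to H_k(M)$ is not injective, then the spectrum of $\Delta$ on coclosed
$L^2$ forms of degree $k$ meets $(0,C_me^{-R}]$.
\end{prop}

\begin{proof}
Let $n=m-r$ be the dimension of $F$; the hypothesis forces $k\le n<m$. Let $T$
be the tube, $\pi:T\to F$ its projection, and $t$ the distance to $F$. Over a
small open set $U\subset F$ the tube is $U\times B$ with the metric
\[
\cosh^2t\;g_F+g_B ,
\]
where $B$ is the ball of radius $R$ in $\mathbb H^r$ (an interval if $r=1$) and
$t$ is the distance to its centre. For $k$-forms $\alpha,\alpha'$ on $F$ and a
function $h$ of $t$, we therefore have
\begin{equation}\label{int}
\int_Th(t)\,\langle\pi^*\alpha,\pi^*\alpha'\rangle
={\rm vol}(S^{r-1})\,(\alpha,\alpha')_{L^2(F)}\int_0^Rh(t)w(t)\,dt ,
\end{equation}
where $w(t)=\cosh^{n-2k}t\,\sinh^{r-1}t$. Since $2k\ge m$,
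\begin{equation}\label{decay}
w(t)\le\cosh^{m-1-2k}t\le2e^{-t}.
\end{equation}

By hypothesis the restriction map $H^k(M,\R)\to H^k(F,\R)$ is not onto. So there
is a harmonic $k$-form $\alpha\ne0$ on $F$ that is orthogonal to the restriction
of every closed $k$-form on $M$. Choose a smooth function $f$, equal to $1$ on
$[0,R-1]$ and to $0$ near $R$, with $|f'|\le2$. Our test form is
\[
u=f(t)\,\pi^*\alpha ,
\]
extended by zero outside $T$.

\smallskip
\emph{The form $u$ is coclosed.} On $U\times B$, with any orientations,
\[
*u=\pm\,\pi^*(*\alpha)\wedge\bigl(f(t)\cosh^{n-2k}t\;{\rm vol}_B\bigr).
\]
The first factor is closed because $\alpha$ is harmonic. The second is closed
because it is pulled back from a form of top degree on $B$.

\smallskip
\emph{The form $u$ is orthogonal to $\ker\Delta$.} Let $\beta$ be any smooth
closed $k$-form on $M$. As $T$ deformation retracts onto $F$, we can write
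$\beta=\pi^*(\beta|_F)+d\xi$ on $T$. The first term is orthogonal to $u$ by
(\ref{int}) and the choice of $\alpha$. The second is orthogonal to $u$ because
$u$ is coclosed and compactly supported in $T$.

\smallskip
\emph{The Rayleigh quotient of $u$ is small.} We have
$du=f'(t)\,dt\wedge\pi^*\alpha$, and so $|du|=|f'(t)|\,|\pi^*\alpha|$. By
(\ref{int}) and (\ref{decay}),
\[
\frac{(\Delta u,u)}{(u,u)}=\frac{\|du\|^2}{\|u\|^2}
=\frac{\int_0^Rf'^2\,w\,dt}{\int_0^Rf^2\,w\,dt}
\le\frac{8e^{1-R}}{\int_0^1w\,dt}\le C_me^{-R}.
\]
The constant depends only on $m$, since there are finitely many pairs $(n,k)$.

\smallskip
The normalized spectral measure of the coclosed form $u$ thus has no mass at $0$
and has mean at most $C_me^{-R}$. Its support must meet $(0,C_me^{-R}]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the complex case, Corollary \ref{tube} and Proposition \ref{complex} prove
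Conjecture B outright.

In the real case, assume A$^-_{d=0}(i)$ with constant $\varepsilon$, and put
$k=m-i\ge m/2$. Choose $R\ge2$ with $C_me^{-R}<\varepsilon$, and let
$\widehat M$ be the congruence cover given by Corollary \ref{tube}. Suppose that
$H_k(F)\to H_k(\widehat M)$ is not injective. By Proposition \ref{real}, the
spectrum on coclosed $k$-forms of $\widehat M$ meets $(0,\varepsilon)$. By
pulling back, the same holds on an orientable congruence cover of $\widehat M$
(Lemma \ref{or}). There the Hodge star commutes with $\Delta$ and takes coclosed
$k$-forms to closed $i$-forms. This contradicts A$^-_{d=0}(i)$, and proves
B$(m-i)$.

Finally, $d$ commutes with $\Delta$, so the nonzero spectrum on closed $i$-forms
is contained in the spectrum on $(i-1)$-forms; it is empty for $i=0$.
Conjecture A$^-$ therefore gives A$^-_{d=0}(i)$ for all $i\le m/2$. With the
least of the constants $\varepsilon$, the same cover $\widehat M$ works for all
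$k\ge m/2$. This is Conjecture B. \qed

\medskip\noindent
{\bf Remark.} For noncompact $M$ we have understood a gap as a gap in the whole
$L^2$ spectrum, as in Chapter 2 of \cite{BC}. It would be enough to assume it
for eigenvalues. Indeed, on a real hyperbolic $m$-manifold of finite volume, the
essential spectrum in degree $l\le(m-1)/2$ lies in $[(m-1-2l)^2/4,\infty)$
\cite{MP}. Taking $l=i-1$ shows that, for $i\le m/2$, the spectrum on closed
$i$-forms in $(0,1/4)$ consists of eigenvalues.

\section{The groups $SU(p,q)$: proof of Theorem \ref{upq}}

We repeat the argument of Section 2, with the following lemma in place of the
hard Lefschetz theorem. Let $\mathcal A$ be the complex exterior algebra on
generators $x_{\mu a},y_{\mu a}$, where $1\le\mu\le n$ and $1\le a\le q$. Put
$\omega_{ab}=\sum_\mu x_{\mu a}\wedge y_{\mu b}$.

\begin{lem}\label{lin}
Let $P\neq0$ be a homogeneous polynomial of degree $e$ in $q^2$ variables. If
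$j+e\le n$, then multiplication by $P(\omega_{ab})$ is injective on
$\mathcal A^j$.
\end{lem}

\begin{proof}
Make the monomials orthonormal. For $a\le q$, let $\psi_{\mu a}$ be
multiplication by $x_{\mu a}$, and let $\psi_{\mu,q+a}$ be the adjoint of
multiplication by $y_{\mu a}$. These operators anticommute, and
$\psi_{\mu a}\psi_{\mu'b}^*+\psi_{\mu'b}^*\psi_{\mu a}
=\delta_{\mu\mu'}\delta_{ab}$. Hence the operators
\[
E_{ab}=\sum_\mu\psi_{\mu a}\psi_{\mu b}^*\qquad(1\le a,b\le2q)
\]
define a representation of $\mathfrak{gl}_{2q}$, in which $E_{a,q+b}$ is
multiplication by $\omega_{ab}$. A monomial with $s_a$ factors $x_{\bullet a}$
and $t_a$ factors $y_{\bullet a}$ has weight
\begin{equation}\label{wt}
(s_1,\dots,s_q,\,n-t_1,\dots,n-t_q).
\end{equation}
The weight determines the degree, so $\mathcal A$ is a direct sum of graded
irreducible submodules. It suffices to treat one of them, $W$. Let $\lambda$ be
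its lowest weight and $j_0$ the degree of a lowest weight vector. By (\ref{wt}),
$\lambda_{q+1}-\lambda_q\ge n-j_0$.

Let $\mathfrak n$ be the algebra of strictly upper triangular matrices. By the
standard presentation of finite-dimensional irreducible modules
\cite[Theorem 21.4]{Hu}, $W$ is the quotient of $U(\mathfrak n)$ by the left
ideal generated by
\[
E_{a,a+1}^{\,\lambda_{a+1}-\lambda_a+1}\qquad(1\le a<2q).
\]
Write $\mathfrak n=\mathfrak u\oplus\mathfrak n_0$, where $\mathfrak u$ is the
abelian ideal spanned by the $E_{a,q+b}$ with $a,b\le q$, and $\mathfrak n_0$
lies in the two diagonal blocks. Grade
$U(\mathfrak n)=S(\mathfrak u)\otimes U(\mathfrak n_0)$ by the degree in
$\mathfrak u$. The relations with $a\ne q$ lie in $U(\mathfrak n_0)$, so the
quotient by them is a \emph{free} graded module $\widetilde W$ over the
polynomial ring $S(\mathfrak u)$. The remaining relation is homogeneous of
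$\mathfrak u$-degree greater than $n-j_0$. Thus $\widetilde W\to W$ is bijective
in $\mathfrak u$-degrees at most $n-j_0$.

A nonzero $v\in W\cap\mathcal A^j$ has $\mathfrak u$-degree $l=(j-j_0)/2$, and
$l+e\le j-j_0+e\le n-j_0$. Since $P$ acts injectively on the free module
$\widetilde W$, we get $Pv\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upq}]
Corollary \ref{tube} provides $\widehat M$. Put $n=p-r$, and let $\mathcal S$ be
the tautological bundle of rank $q$ on $Y\cong\mathcal D_{n,q}$. As before, the
normal bundle of $Y$ is $\mathcal S^*\otimes V$. Realize $Y$ as the domain of
$n\times q$ matrices $Z=(z_{\mu a})$ with $Z^*Z<1$. The metric of $\mathcal S$
is $1-Z^*Z$, so the curvature matrix of $\mathcal S^*$ at $Z=0$ is
$-(\omega_{ab})$, where $\omega_{ab}=\sum_\mu dz_{\mu a}\wedge d\bar z_{\mu b}$.
The class $e(\nu)$ is therefore represented by an invariant form $\Omega$ whose
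value at $0$ is a nonzero multiple of $\det(\omega_{ab})^r$, a polynomial of
degree $qr$ in the $\omega_{ab}$.

Put $j=2nq-k$. The condition on $k$ says exactly that $j+qr\le n$. By
Lemma \ref{lin} and invariance, multiplication by $\Omega$ is injective on
$j$-forms at every point. An invariant form on a symmetric space is parallel,
and multiplication by a parallel form commutes with the Laplacian \cite{Ch}. So
multiplication by $\Omega$ takes nonzero harmonic $j$-forms on $F$ to nonzero
harmonic forms. Hence multiplication by $e(\nu)$ is injective on $H^j(F)$, and
(\ref{self}) gives the first assertion. Note that we have not used the
connectedness of $F$.

The manifold $\Gamma_Y\ba\mathcal D_{p,q}$ has infinite volume, so we can choose
$g_1,\dots,g_N$ in $\widehat\Gamma=\pi_1(\widehat M)$ with distinct cosets
$g_a\Gamma_Y$. Apply Lemma \ref{sep} to $\widehat\Gamma$ and
$\Sigma=\{g_a^{-1}g_b:a\ne b\}$. The double cosets
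$\Gamma'g_a\Gamma_Y=g_a\Gamma'\Gamma_Y$ are then distinct, and they label
distinct components $F_1,\dots,F_N$ of the preimage of $F$ in
$M'=\Gamma'\ba\mathcal D_{p,q}$. The union of the $F_a$ is embedded, so the
preceding argument shows that $\bigoplus_aH_k(F_a)\to H_k(M')$ is injective.
Lastly, the preimage in $F_a$ of a class $c\ne0$ is nonzero, because it projects
to $\deg(F_a\to F)\,c$.
\end{proof}

\end{document}
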